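\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\IS}{\textsc{IS}}
\newcommand{\hlearn}{\textsc{$d$-Hypergraph-Learning}}
\newcommand{\boxit}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\begin{document}
\title{Near-Optimal Learning of Uniform Hypergraphs\\ using an Independence Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
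\maketitle

\begin{abstract}
We study the problem of learning all the hyperedges of a hidden $d$-uniform hypergraph with $n$ vertices and $m$ hyperedges. A query names a set of vertices, and the oracle says whether the set contains a hyperedge. Angluin and Chen [JMLR '06] solved this problem with $\Oh(2^{4d}\,m\cdot\mathrm{poly}(d,\log n))$ queries. To our knowledge, it has remained open since then whether the exponential dependence on $d$ can be avoided.

We show that it can. Our main result is a randomized algorithm that runs in time polynomial in $n$ and $m$ and learns the hypergraph with high probability from
$$\Oh\big(m\,d\,\log(mn)\big)$$
queries. For polynomially many hyperedges this meets the information-theoretic bound $\Omega(md\log n)$, wherever that bound applies. The method also gives the following results.
\begin{description}
\item[Deterministic learning] with $\Oh(md\log n\log 2d)$ queries. For fixed $d$, we obtain $\Oh(m\log n)$ queries in polynomial time, extending the known result for graphs.
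\item[Nearly uniform hypergraphs.] If the hyperedge sizes differ by at most a constant $\Delta$, then $\Oh(d\,m^{1+\Delta/2}\log (mn))$ queries suffice. The previous bound was exponential in $d$.
\item[Listing minimal transversals] in randomized output-polynomial time, when they all have the same size.
\end{description}
\end{abstract}

\section{Introduction}

An independence oracle tells us whether a set of vertices contains a hyperedge of an unknown hypergraph. Such oracles, and their colorful variants, have been used to estimate the number of edges~\cite{Beame,DLM,BBGM,CDGM} and to study black-box reductions between algorithmic problems~\cite{DLM,SVX}. An older question asks for the whole hypergraph. It arose in genome sequencing and in group testing for complexes~\cite{GK,Torney}. It is the same as learning a monotone DNF formula from membership queries, and as listing all the witnesses of a problem by calling a decision algorithm~\cite{Meeks}. We determine its query complexity for uniform hypergraphs, up to a constant factor when there are polynomially many hyperedges and up to a factor $\Oh(\log 2d)$ otherwise. Corollary~\ref{cor:tight} gives the exact range of parameters.

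\subsection{The oracle, our results and their context}

Let $\cH=(U,\cF)$ be a hypergraph with $n=|U|$ vertices and $m=|\cF|$ hyperedges. It is \emph{$d$-uniform} if all its hyperedges have size $d$.

\begin{defi}[Independent set query (\IS)]
On input $S\subseteq U$, an \IS{} query returns \textsc{Yes} if some member of $\cF$ is a subset of $S$, and \textsc{No} otherwise.
\end{defi}

In the learning literature this is called an \emph{edge-detecting} query. We consider the following problem.

\boxit{\hlearn\\
\textbf{Input:} The set $U$ and \IS{} access to a $d$-uniform hypergraph $\cH=(U,\cF)$. The number $m$ is not given.\\
\textbf{Output:} The family $\cF$.}

Counting the possible outputs shows that $\Omega(md\log n)$ queries are needed for a wide range of parameters. For $d=2$, Angluin and Chen~\cite{AC08} matched this bound with a deterministic algorithm. They also showed that some restriction like uniformity is necessary: hypergraphs with hyperedges of size \emph{at most} $d$ can require $\Omega((2m/d)^{d/2})$ queries. For uniform hypergraphs, the best bounds that we know of are the following.

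\begin{pre}[\cite{AC06,Meeks,CFS}]\label{pro:old}
\hlearn{} can be solved
\begin{enumerate}
\item[(i)] with high probability, using $\Oh(2^{4d}\,m\cdot \mathrm{poly}(d,\log n))$ queries (Angluin and Chen);
\item[(ii)] using $e^{d+o(d)}\,m\cdot\mathrm{polylog}\,n$ queries in expectation (Meeks);
\item[(iii)] deterministically, using $md\log n+(6e)^d\,m^{(d+1)/2}$ queries (Chang, Fu and Shih).
\end{enumerate}
\end{pre}

All three bounds are exponential in $d$. Balkanski, Hanguir and Wang~\cite{BHW} looked for classes with large hyperedges that can be learned from $\mathrm{poly}(n,m)$ queries. They found two: hypergraphs with disjoint hyperedges, and near-uniform hypergraphs of \emph{bounded degree}. Our main result shows that all uniform hypergraphs form such a class.

\begin{theo}[\textbf{Main result}]\label{theo:main}
For every $\delta\in(0,1/2)$, there is a randomized algorithm that solves \hlearn{} with probability at least $1-\delta$. It always makes $\Oh(md\log(mn/\delta))$ queries and runs in time $\mathrm{poly}(n,m,\log(1/\delta))$. The hidden constants do not depend on $d$.
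\end{theo}

The same structural lemma gives a deterministic algorithm.

\begin{theo}[\textbf{Deterministic learning}]\label{theo:det}
\hlearn{} can be solved deterministically
\begin{enumerate}
\item[(a)] with $\Oh(md\log n\log 2d)$ queries, if local computation is unrestricted;
\item[(b)] with $\Oh(md^2\log n)$ queries in time $n^{\Oh(d)}$.
\end{enumerate}
\end{theo}

Angluin and Chen~\cite{AC06} also considered hyperedge sizes between $d-\Delta$ and $d$. They used $2^{\Oh((1+\Delta/2)d)}\,m^{1+\Delta/2}\,\mathrm{polylog}\,n$ queries, and proved a lower bound with the same exponent of $m$. We remove the exponential dependence on $d$ here as well.

\begin{theo}[\textbf{Nearly uniform hypergraphs}]\label{theo:near}
Suppose that the hyperedge sizes lie in $[d-\Delta,d]$ for given $d$ and $\Delta$, and that no hyperedge contains another. Then $\cF$ can be learned with probability at least $1-\delta$ using
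$$(\Delta+2)^{\Oh(\Delta+1)}\cdot d\,m^{1+\Delta/2}\log(mn/\delta)$$
queries, in time polynomial in $n$ and this bound.
\end{theo}

The assumption that no hyperedge contains another is needed, because the oracle cannot see the larger of two nested hyperedges.

\begin{coro}\label{cor:tight}
Fix $\epsilon>0$, and let $d\le n^{1-\epsilon}$ and $1\le m\le (n/d)^{(1-\epsilon)d}$. The randomized query complexity of \hlearn{} is $\Theta(md\log n)$ if $m\le n^{\Oh(1)}$. For every $m$ in the stated range, the randomized and deterministic complexities both lie between $\Omega(md\log n)$ and $\Oh(md\log n\log 2d)$.
\end{coro}

\begin{coro}\label{cor:app}
\begin{enumerate}
\item[(a)] Every $d$-uniform hypergraph with $m\ge 1$ hyperedges has $\Oh(md\log n)$ independent sets that together contain every $d$-set that is not a hyperedge.
\item[(b)] If all minimal transversals of a given hypergraph have the same size, they can be listed with high probability in output-polynomial time.
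\end{enumerate}
\end{coro}

Families as in (a) are the \emph{independent covering families} of~\cite{AC06}, whose construction has size exponential in $d$. For (b), the best bound that we know for arbitrary hypergraphs is quasi-polynomial~\cite{FK}.

We leave two points unresolved. For superpolynomial $m$, our bounds differ by a factor of up to $\Oh(\log 2d)$. Also, our algorithms are fully adaptive, whereas that of~\cite{AC06} uses $\mathrm{poly}(d,\log m)$ rounds.

\subsection{Role of sampling at the critical rate}\label{ssec:role}

Our sampling resembles that of the coarse estimation algorithm of Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM}. Their idea is to condition on a part of a hyperedge and to sample further vertices at the \emph{critical rate}, at which the sample just begins to extend that part. They guess one dyadic rate for each coordinate. The rates telescope, so the survival probability of a hyperedge has the same bound for every guess. The price is that there are about $\log^{d-1}n$ guesses.

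For learning, we condition on $d-1$ vertices of a hyperedge that is already known, and we sample the other vertices at the rate at which another \emph{known} hyperedge is about to appear. This rate can be computed, so nothing has to be guessed. Every hyperedge inside the sample is new. The work lies in showing that no unknown hyperedge can avoid these samples.

The closest earlier algorithm is that of Angluin and Chen~\cite{AC06}. They also sample around subsets of known hyperedges, but they consider up to $2^d$ subsets of each. We need only the $d$ subsets of size $d-1$. Our proof of this fact compares two random growth processes. It is in the spirit of Lubell's permutation argument~\cite{Lubell} and of the planting proof of the spread lemma~\cite{MNSZ}. No theorem from these papers is used below.

\subsection{Setup and notation}

We write $\log$ for the binary logarithm, and $A+u$ and $A-u$ for $A\cup\{u\}$ and $A\setminus\{u\}$. We assume $n\ge2$ and $m\geq 1$, since one query recognizes the case $m=0$. The family $\cF$ is always an antichain of nonempty sets of size at most $d$. The letter $\cK$ denotes a nonempty subfamily of $\cF$, which we think of as the known hyperedges. In the uniform case, the \emph{distance} of a $d$-set $T$ from $\cK$ is
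$$\mathrm{dist}(T,\cK)=\min_{e\in\cK}|T\setminus e|.$$

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the random queries. Section~\ref{sec:over} states the main lemma and explains how it is used, and Section~\ref{sec:lemma} proves it. Sections~\ref{sec:rand}, \ref{sec:det} and~\ref{sec:near} prove the three theorems. Section~\ref{sec:cor} proves the corollaries.

\section{Preliminaries: Free sets, probes, and finding one hyperedge}\label{sec:prelim}

\paragraph*{Free sets and probes}
A set is \emph{$\cK$-free} if it contains no member of $\cK$. Let $W\subseteq U$ contain all the members of $\cK$. Give each $u\in W$ an independent uniform \emph{time} $x_u\in[0,1]$. We ignore ties, which have probability zero.

\begin{defi}[Probe]
For $e\in\cK$ and $v\in e$, the set $Q(e,v)$ is built as follows. Start from $e-v$ and add the vertices of $W\setminus e$ in order of time. Stop just before the set would cease to be $\cK$-free, or when no vertex is left. A \emph{probe} for $(\cK,W)$ is the set $Q(e,v)$ for a uniform $e\in\cK$ and a uniform $v\in e$.
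\end{defi}

The set $e-v$ is $\cK$-free because $\cK$ is an antichain, so every probe is $\cK$-free. A probe depends only on the order of the times. It can be generated in time $\mathrm{poly}(n,|\cK|)$ without any query. Each pair $(e,v)$ is chosen with probability at least $1/(d|\cK|)$.

\paragraph*{Two standard facts}
The first is the usual binary search for a witness; see, for example, \cite{BKK}.

\begin{obs}\label{obs:basic}
\begin{enumerate}
\item[(i)] There is a deterministic procedure $\textsc{Find}(W)$ that, given a set $W$ containing a hyperedge, returns a hyperedge inside $W$ after $\Oh(d\log n)$ queries.
\item[(ii)] In the uniform case, at most $|\cK|\,n^{2j}$ sets of size $d$ have distance at most $j$ from $\cK$.
\end{enumerate}
\end{obs}

\begin{proof}
(i) Maintain a set $A$ and a list $P$ such that $A\cup P$ contains a hyperedge and every hyperedge inside $A\cup P$ contains $A$. Initially $A=\emptyset$ and $P$ lists $W$. Query $A$. If the answer is \textsc{Yes}, then $A$ is a hyperedge. Otherwise use binary search to find the shortest prefix $P'$ of $P$ such that $A\cup P'$ contains a hyperedge. Move the last vertex of $P'$ to $A$, and let $P$ be the rest of $P'$. The invariant is preserved, and $A$ grows at most $d$ times.

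(ii) Such a set is obtained from a member of $\cK$ in $j$ steps, each of which swaps one vertex or does nothing. Each step has $1+d(n-d)\le n^2$ options.
\end{proof}

\section{Overview of the main structural result}\label{sec:over}

The algorithms rest on the following lemma.

\begin{lem}[\textbf{Main Lemma}]\label{lem:main}
Let $\cK$ be a nonempty family of $d$-subsets of $W$, and let $T\subseteq W$ be a $d$-set that is not in $\cK$. A probe $Q$ for $(\cK,W)$ satisfies
$$\pr(T\subseteq Q)\ \ge\ \frac{\mathrm{dist}(T,\cK)}{d\,|\cK|}\ \ge\ \frac1{d\,|\cK|}.$$
\end{lem}

To see why this should hold, suppose that we could start from $T$. We would add random vertices until some $e\in\cK$ appears, completed by a vertex $v$. Just before this moment the set is $\cK$-free, and it contains both $T$ and $e-v$. A probe that starts from $e-v$ can produce the same set. The first process has to collect $e\setminus T$, while the probe has to collect $T\setminus e$. By uniformity these two sets have equal size, so the two events have comparable probability at every sampling rate. The first process always ends at some pair $(e,v)$, and there are only $d|\cK|$ pairs.

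The lemma immediately gives a polynomial algorithm: draw probes until one is answered \textsc{Yes}, extract a new hyperedge, and repeat. This may cost about $dm$ queries for each new hyperedge. The difficulty is that a probe containing $T$ can contain many other new hyperedges, and $\textsc{Find}$ may return one of those.

We therefore explore each positive probe recursively. A recursive call gets a \emph{budget}, and it stops once it has found that many hyperedges. A call that exhausts its budget has made enough progress for its parent, even if it missed $T$. We choose the number of probes in a call so that the costs telescope along the recursion.

\section{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

The two claims in this section do not need uniformity, and we will use them again in Section~\ref{sec:near}. Assume only that $T\subseteq W$, that $T\notin\cK$, and that $\cK\cup\{T\}$ is an antichain. For $e\in\cK$, $v\in e\setminus T$ and $t\in[0,1]$, define
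$$S_{e,v}(t)=\Big((e\cup T)-v\Big)\ \cup\ \{u\in W\setminus(e\cup T): x_u<t\},
\qquad g_{e,v}(t)=\pr\big(S_{e,v}(t)\text{ is $\cK$-free}\big).$$
The sets $S_{e,v}(t)$ do not depend on the times of the vertices in $e\cup T$.

\begin{cl}\label{cl:forward}
For $e\in\cK$ and $v\in e\setminus T$,
$$\pr\big(T\subseteq Q(e,v)\big)=|T\setminus e|\int_0^1 t^{|T\setminus e|-1}\,g_{e,v}(t)\,dt .$$
\end{cl}

\begin{proof}
Let $\sigma$ be the largest time of a vertex in the nonempty set $T\setminus e$. Adding to $e-v$ all the vertices of $W\setminus e$ with time at most $\sigma$ gives exactly $S_{e,v}(\sigma)$. Subsets of $\cK$-free sets are $\cK$-free. Hence $T\subseteq Q(e,v)$ if and only if $S_{e,v}(\sigma)$ is $\cK$-free. The variable $\sigma$ has density $|T\setminus e|\,t^{|T\setminus e|-1}$, and it is independent of the times outside $e\cup T$.
\end{proof}

Now start from $T$ and add the vertices of $W\setminus T$ in order of time. Let $\tau$ be the time at which the set ceases to be $\cK$-free. This time exists because $T$ is $\cK$-free and $W$ is not.

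\begin{cl}\label{cl:backward}
For every $t_0\in[0,1]$,
$$\pr(\tau\ge t_0)\ \le\ \sum_{e\in\cK}\ \sum_{v\in e\setminus T}\ \int_{t_0}^1 t^{|e\setminus T|-1}\,g_{e,v}(t)\,dt .$$
\end{cl}

\begin{proof}
Suppose $\tau\ge t_0$. Let $v$ be the vertex added at time $\tau$, and let $e\in\cK$ be a member that it completes. Then $v\in e\setminus T$, and the set just before $v$ is added equals $S_{e,v}(x_v)$. So for this pair $(e,v)$ the following three conditions hold:
\begin{itemize}
\item $x_v\ge t_0$;
\item the other $|e\setminus T|-1$ vertices of $e\setminus T$ are earlier than $v$;
\item $S_{e,v}(x_v)$ is $\cK$-free.
\end{itemize}
Fix a pair $(e,v)$ and condition on $x_v=t$. The last two conditions concern disjoint sets of times, and they have probabilities $t^{|e\setminus T|-1}$ and $g_{e,v}(t)$. Integrate over $t$ and take a union bound over the pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
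For every $e\in\cK$ we have $|T\setminus e|=|e\setminus T|\ge \mathrm{dist}(T,\cK)$. Claim~\ref{cl:forward}, followed by Claim~\ref{cl:backward} with $t_0=0$, gives
$$\sum_{e\in\cK}\sum_{v\in e\setminus T}\pr\big(T\subseteq Q(e,v)\big)
\ \ge\ \mathrm{dist}(T,\cK)\sum_{e\in\cK}\sum_{v\in e\setminus T}\int_0^1 t^{|e\setminus T|-1}g_{e,v}(t)\,dt\ \ge\ \mathrm{dist}(T,\cK).$$
A probe chooses each pair $(e,v)$ with probability $1/(d|\cK|)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:rand}

The recursive procedure is given below. Each call keeps its own family $\cK$, and every probe uses fresh randomness.

\boxit{\textbf{Algorithm 1:} $\textsc{Explore}(W,b)$\\
\textbf{Input:} A set $W$ that contains a hyperedge, and an integer budget $b\ge1$.\\
\textbf{Output:} A nonempty family of at most $b$ hyperedges inside $W$.
\begin{enumerate}
\item Set $\cK=\{\textsc{Find}(W)\}$.
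\item For $k=1,2,4,\ldots$, as long as $k<b$, run \emph{phase $k$}:
\begin{enumerate}
\item Set the target $k'=\min\{2k,b\}$ and $N_k=\lceil 8dk\log(2b/k)\rceil$.
\item Repeat $N_k$ times, stopping early if $|\cK|=k'$: draw a probe $Q$ for the current $(\cK,W)$ and query it; if the answer is \textsc{Yes}, add the output of $\textsc{Explore}(Q,\,k'-|\cK|)$ to $\cK$.
\item If $|\cK|<k'$, return $\cK$.
\end{enumerate}
\item Return $\cK$.
\end{enumerate}}

Probes are $\cK$-free, so a recursive call returns only hyperedges that are new to its parent. Phase $k$ starts with $|\cK|=k$, and $|\cK|$ never exceeds $k'$ during the phase. A recursive call made in phase $k$ has budget at most
\begin{equation}\label{eq:budget}
k'-k=\min\{k,\,b-k\}\le b/2.
\end{equation}

\begin{lem}\label{lem:success}
Let $T\subseteq W$ be a hyperedge. With probability at least $1/2$, the output of $\textsc{Explore}(W,b)$ contains $T$ or has size $b$.
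\end{lem}

\begin{proof}
We use induction on $b$. The case $b=1$ is trivial. Consider a probe in phase $k$, and condition on any history in which $T\notin\cK$ and $|\cK|<k'$. By Lemma~\ref{lem:main}, the probe contains $T$ with probability at least $1/(2dk)$. In that case the answer is \textsc{Yes}. By~\eqref{eq:budget} and induction, the recursive call then finds $T$ or exhausts its budget with probability at least $1/2$. If it exhausts its budget, the target $k'$ is reached. Therefore, given any history up to the start of phase $k$,
\begin{equation}\label{eq:phase}
\pr\big(\text{phase $k$ ends with $T\notin\cK$ and $|\cK|<k'$}\big)\ \le\ \exp\Big(-\frac{N_k}{4dk}\Big).
\end{equation}
The right side is at most $(k/2b)^2$. If the output omits $T$ and has size less than $b$, then the event in~\eqref{eq:phase} occurs in the last phase. Summing $(k/2b)^2$ over the powers of two $k<b$ gives at most $1/3$.
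\end{proof}

\begin{lem}\label{lem:cost}
If $\textsc{Explore}(W,b)$ returns $s$ hyperedges, then it queries at most $72\,ds\log(2b)$ probes, including those of all its recursive calls.
\end{lem}

\begin{proof}
We use induction on $b$. For $b=1$ there are no probes. Otherwise let $\kappa\le s$ be the last phase. Since $N_k\le 9dk\log(2b/k)$, the number of probes of the call itself is at most
$$\sum_{i\ge0}9d\,\kappa\,2^{-i}\big(\log(2b/\kappa)+i\big)=18\,d\kappa\log(4b/\kappa)\le 18\,ds\log(4b/s)\le 36\,ds\log(2b/s).$$
Here we used that $x\log(4b/x)$ is increasing on $(0,b]$, and that $s\le b$.

The calls that it makes directly return disjoint families, of total size less than $s$. By~\eqref{eq:budget}, each has a budget $b'$ with $2b'\le\min\{b,2s\}$. By induction, they use at most $72\,ds\log\min\{b,2s\}$ probes altogether. The lemma follows because
$$\tfrac12\log(2b/s)\ \le\ \max\{1,\log(b/s)\}\ =\ \log(2b)-\log\min\{b,2s\}.\qedhere$$
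\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Run Algorithm~1 on $W=U$, with two changes at the top level only. There is no budget, so $k'=2k$ in every phase. The number of probes in phase $k$ is
$$N_k=\lceil 4dk\ln(2k^2/\delta)\rceil .$$
The algorithm stops because each phase has $k\le m$. Its output is always a subfamily of $\cF$. The value of $d$ is revealed by the first call to $\textsc{Find}$.

\emph{Correctness.} Condition on the history up to the start of phase $k$. Fix $k$ of the hyperedges in $\cF\setminus\cK$, or all of them if there are fewer than $k$. Suppose that the algorithm stops in this phase with $\cK\ne\cF$. The phase has then found fewer than $k$ hyperedges, so it has missed one of the fixed ones. By Lemma~\ref{lem:success}, inequality~\eqref{eq:phase} also holds at the top level. The probability of this failure is thus at most $k\cdot\delta/(2k^2)$. Summing over the powers of two gives at most $\delta$.

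\emph{Cost.} The top level queries $\sum_{k\le m}N_k=\Oh(md\log(2m/\delta))$ probes, where the sum is over powers of two. Its recursive calls have budgets at most $m$ and return disjoint families. By Lemma~\ref{lem:cost}, they query at most $72\,md\log(2m)$ probes. Each call to $\textsc{Find}$ produces a different hyperedge, so these calls make $\Oh(md\log n)$ queries. Finally, each query needs $\mathrm{poly}(n,m)$ local computation.
\end{proof}

\section{Proof of Theorem~\ref{theo:det}}\label{sec:det}

The deterministic algorithm keeps the family $\cC$ of all \emph{candidates}, that is, of the $d$-sets whose status is still unknown.

\boxit{\textbf{Algorithm 2:} \textsc{Greedy-Learn}
\begin{enumerate}
\item Set $\cK=\{\textsc{Find}(U)\}$, and let $\cC$ consist of all the other $d$-subsets of $U$.
\item While $\cC\neq\emptyset$, choose a $\cK$-free set $Q$ that contains as many candidates as possible, and query it.
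\begin{enumerate}
\item If the answer is \textsc{Yes}, move $\textsc{Find}(Q)$ from $\cC$ to $\cK$.
\item If the answer is \textsc{No}, remove all the subsets of $Q$ from $\cC$.
\end{enumerate}
\item Return $\cK$.
\end{enumerate}}

At all times $\cF\setminus\cK\subseteq\cC$, so the output is $\cF$. Each positive answer in Step~2 gives a new hyperedge. These answers and the calls to $\textsc{Find}$ therefore cost $\Oh(md\log n)$ queries. It remains to count the negative answers in Step~2.

\begin{proof}[Proof of Theorem~\ref{theo:det}(a)]
The number $c=|\cC|$ never increases, and it is initially less than $n^d$. We divide its range into buckets.

Let $j\le d$ be a power of two, and suppose that $2mn^{2j}\le c<2mn^{4j}$. By Observation~\ref{obs:basic}(ii), at least half of the candidates have distance more than $j$ from $\cK$. By Lemma~\ref{lem:main}, a probe for $(\cK,U)$ contains at least $cj/(2dm)$ candidates in expectation. The chosen set $Q$ contains at least this many. So a negative answer multiplies $c$ by at most $\exp(-j/(2dm))$, and this bucket receives at most
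$$1+\frac{2dm}{j}\cdot 2j\ln n=1+4dm\ln n$$
negative answers. There are at most $\log 2d$ such buckets, and they cover all values $c\ge 2mn^2$ that can occur.

For $2m\le c<2mn^2$, Lemma~\ref{lem:main} shows that a negative answer multiplies $c$ by at most $\exp(-1/(dm))$. This accounts for at most $1+2dm\ln n$ answers. After that, each negative answer removes at least one candidate, because every candidate is itself $\cK$-free. This accounts for at most $2m$ more.
\end{proof}

For part (b), we need to find a good set $Q$ efficiently.

\begin{lem}\label{lem:derand}
Given disjoint nonempty families $\cK$ and $\cC$ of $d$-subsets of $U$, one can deterministically find a $\cK$-free set containing at least $|\cC|/(4d|\cK|)$ members of $\cC$, in time $\mathrm{poly}(n,|\cK|,|\cC|)$.
\end{lem}

\begin{proof}
Maintain sets $Z\subseteq S$, the family $\cK'$ of all members of $\cK$ inside $S$, and a family $\cC'\subseteq\cC$ of subsets of $S$. Both families stay nonempty, and all their members contain $Z$. Start with $S=U$, $Z=\emptyset$ and $\cC'=\cC$. Let $\nu_v$ and $\mu_v$ be the fractions of $\cK'$ and $\cC'$ that contain $v$. Repeat the following step.

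\emph{Case 1: some $v\in S\setminus Z$ has $\nu_v=1$.} If $\mu_v\le 1-1/(2d)$, output $S-v$ and stop. Otherwise discard the members of $\cC'$ that avoid $v$, and add $v$ to $Z$.

\emph{Case 2: there is no such vertex.} We have $|Z|<d$, since $\cK'$ and $\cC'$ are disjoint and nonempty. Moreover,
$$\sum_{v\in S\setminus Z}\nu_v=d-|Z|=\sum_{v\in S\setminus Z}\mu_v .$$
Hence some $v\in S\setminus Z$ has $0<\nu_v<1$ and $\mu_v\le\nu_v$. Remove $v$ from $S$, and remove the sets containing $v$ from both families.

Every step that does not stop shrinks $S\setminus Z$, so the procedure terminates. Case~2 does not decrease the ratio $|\cC'|/|\cK'|$. Case~1 adds a vertex to $Z$ at most $d$ times, and each time it multiplies the ratio by at least $1-1/(2d)$. So $|\cC'|\ge |\cC|/(2|\cK|)$ at the end. The output $S-v$ is $\cK$-free, and it contains at least $|\cC'|/(2d)$ members of $\cC'$.
\end{proof}

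\begin{proof}[Proof of Theorem~\ref{theo:det}(b)]
In Algorithm~2, choose $Q$ by Lemma~\ref{lem:derand}. Each negative answer multiplies $|\cC|<n^d$ by at most $1-1/(4dm)$. So there are at most $1+4d^2m\ln n$ negative answers. Each iteration takes time $n^{\Oh(d)}$.
\end{proof}

\section{Proof of Theorem~\ref{theo:near}}\label{sec:near}

Without uniformity, the powers of $t$ in Claims~\ref{cl:forward} and~\ref{cl:backward} differ by a factor of up to $t^{\Delta}$. This is affordable unless $\tau$ is very small. A very small $\tau$ is likely only if many single vertices complete a known hyperedge together with $T$, and we treat that case separately.

Write $K=|\cK|$ and $t_0=1/(4\sqrt K)$. A $\cK$-free set $A$ \emph{blocks} a vertex $u\in W\setminus A$ if $A+u$ is not $\cK$-free. The following procedure always returns a $\cK$-free set.

\boxit{\textbf{Algorithm 3:} $\textsc{Extend}(A,s)$
\begin{enumerate}
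\item If $A$ is not $\cK$-free, return $\emptyset$. Otherwise, if $s=0$, return $A$. Otherwise toss a fair coin.
\item \emph{Heads.} Add to $A$, independently with probability $t_0$, each vertex of $W\setminus A$ that $A$ does not block. Return the resulting set if it is $\cK$-free, and $\emptyset$ if it is not.
\item \emph{Tails.} Choose a uniform pair $(f,u)$ with $f\in\cK$, $u\in f\setminus A$ and $2\le|f\setminus A|\le s+1$. Return $\textsc{Extend}(A\cup(f-u),\,s-1)$, or $\emptyset$ if there is no such pair.
\end{enumerate}}

\begin{lem}\label{lem:extend}
Let $T\subseteq W$ be $\cK$-free, let $A\subseteq T$, and let $|T\setminus A|\le s$. Then $\textsc{Extend}(A,s)$ contains $T$ with probability at least $1/(c_sK^{s/2})$, where $c_s=4^{s+1}(s+1)!$.
\end{lem}

\begin{proof}
We use induction on $s$. The case $s=0$ is trivial. Let $B$ be the set of vertices that are blocked by $T$ but not by $A$.

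Suppose that $|B|\le\sqrt K$. On heads, all of $T\setminus A$ is added with probability at least $t_0^s$. Condition on this event. The resulting set contains some $f\in\cK$ only if a vertex of $B$ is added, or if $|f\setminus T|\ge2$ and all of $f\setminus T$ is added. These events have total probability at most $|B|t_0+Kt_0^2<1/2$. So we succeed with probability at least $t_0^s/4\ge 1/(c_sK^{s/2})$.

Suppose that $|B|>\sqrt K$. For each $u\in B$ there is an $f\in\cK$ with $f\setminus T=\{u\}$. Since $A$ does not block $u$, we have $2\le|f\setminus A|\le s+1$ and $A\subsetneq A\cup(f-u)\subseteq T$. Step~3 chooses among at most $(s+1)K$ pairs, and more than $\sqrt K$ of them are of this kind. By induction, we succeed with probability at least
$$\frac12\cdot\frac{1}{(s+1)\sqrt K}\cdot\frac1{c_{s-1}K^{(s-1)/2}}\ \ge\ \frac1{c_sK^{s/2}}.\qedhere$$
\end{proof}

A \emph{mixed probe} is drawn as follows. Choose $e$ and $v$ as for a probe. With probability $1/2$ return $Q(e,v)$, and otherwise return $\textsc{Extend}(e-v,\Delta+1)$. Put
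$$D(K)=2c_{\Delta+1}\,d\,K^{\Delta/2}.$$

\begin{lem}\label{lem:mixed}
Under the assumptions of Theorem~\ref{theo:near}, a mixed probe contains any given hyperedge $T\subseteq W$ with $T\notin\cK$ with probability at least $1/(D(K)\,K)$.
\end{lem}

\begin{proof}
Let $B$ be the set of vertices blocked by $T$.

Suppose that $|B|\le\sqrt K$. As in the previous proof, $\pr(\tau<t_0)\le |B|t_0+Kt_0^2<1/2$. For every $e\in\cK$ we have $1\le |T\setminus e|\le|e\setminus T|+\Delta$. Claims~\ref{cl:forward} and~\ref{cl:backward} give
$$\sum_{e\in\cK}\sum_{v\in e\setminus T}\pr\big(T\subseteq Q(e,v)\big)\ \ge\ t_0^{\Delta}\sum_{e\in\cK}\sum_{v\in e\setminus T}\int_{t_0}^1t^{|e\setminus T|-1}g_{e,v}(t)\,dt\ \ge\ \frac{t_0^\Delta}2 .$$
So the mixed probe contains $T$ with probability at least $t_0^\Delta/(4dK)\ge 1/(D(K)K)$.

Suppose that $|B|>\sqrt K$. Each $v\in B$ gives a pair $(e,v)$ with $e-v\subseteq T$, and for this pair $|T\setminus(e-v)|\le\Delta+1$. Such a pair is chosen with probability at least $1/(d\sqrt K)$. By Lemma~\ref{lem:extend}, the mixed probe contains $T$ with probability at least
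$$\frac12\cdot\frac1{d\sqrt K}\cdot\frac1{c_{\Delta+1}K^{(\Delta+1)/2}}=\frac1{D(K)\,K}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:near}]
Run the algorithm of Section~\ref{sec:rand} with mixed probes. In both definitions of $N_k$, replace the factor $d$ by $D(2k)$. In phase $k$ we have $K<2k$, so by Lemma~\ref{lem:mixed} each probe contains a given unknown hyperedge of $W$ with probability at least $1/(2kD(2k))$. Thus~\eqref{eq:phase} holds with $D(2k)$ in place of $d$, and the correctness proof is unchanged.

Every phase has $k\le m$. Hence Lemma~\ref{lem:cost} and the bound for the top level hold with $D(2m)$ in place of $d$. The number of queries is $\Oh\big(D(2m)\,m\log(2m/\delta)+md\log n\big)$, as claimed.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:tight} and~\ref{cor:app}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bounds are Theorems~\ref{theo:main} and~\ref{theo:det}(a). The lower bound is the standard counting argument. Let $M=\binom nd\ge(n/d)^d$. Suppose that an algorithm makes at most $q$ queries on each hypergraph with $m$ hyperedges, and succeeds with probability at least $2/3$. For some fixing of its random choices, it is correct on two thirds of these hypergraphs. It has at most $2^q$ different outputs on them, so $2^q\ge\frac23\binom Mm\ge\frac23(M/m)^m$. Therefore
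$$q\ \ge\ m\big(d\log(n/d)-\log m\big)-1\ \ge\ \epsilon^2\,md\log n-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
(a) Draw $\lceil 3md\ln n\rceil$ independent probes for $(\cF,U)$. By Lemma~\ref{lem:main}, a $d$-set at distance $j\ge1$ from $\cF$ lies in none of them with probability at most $n^{-3j}$. By Observation~\ref{obs:basic}(ii), the expected number of missed sets is at most $m\sum_{j\ge1}n^{-j}\le m$. Fix an outcome with at most $m$ missed sets. Each missed set is independent, so we can add it to the family.

(b) Let $\cF$ be the family of minimal transversals of the given hypergraph. It is uniform by assumption. A set contains a member of $\cF$ exactly when it meets every given hyperedge. So \IS{} queries to $\cF$ can be answered in polynomial time, and Theorem~\ref{theo:main} applies.
\end{proof}

\end{document}
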